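\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\der}[2]{#1^{(#2)}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Groups of prime-power order with nearly small derived quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Hall, if $G$ is a finite $p$-group and $\der G{d+1}\neq1$,
then $|\der Gd/\der G{d+1}|>p^{2^d}$. For $p\geq5$ we prove that, apart from
at most two values of $d$ in each group, the exponent $2^d$ can be multiplied
by an absolute constant greater than~$1$. No assumption is made on the order,
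the class, or the number of generators of~$G$. The same holds for nilpotent
Lie algebras in characteristic other than $2$ and~$3$.
\end{abstract}

\section{Introduction}\label{intro}

For a finite $p$-group $X$ write $\ell(X)=\log_p|X|$. Hall~\cite{Hall} showed
that if $G$ is a finite $p$-group and $\der G{d+1}\neq1$, then
\begin{equation}\label{hall}
\ell(\der Gd/\der G{d+1})\geq 2^d+1.
\end{equation}
A derived quotient for which equality holds is called \emph{small}.
Schneider~\cite{Sch03} described the groups of odd order in which $G'/G''$ is
small, and asked how sharp~\eqref{hall} is for odd primes in general.
Mann~\cite{Mann} proved that a group has at most two small derived quotients,
so that all the others exceed Hall's bound by at least~$1$. We show that, for
$p\geq5$, all but two derived quotients exceed $2^d$ by a fixed proportion.

Put $\varepsilon=1/40000$. We call $\der Gd/\der G{d+1}$ \emph{nearly small} if
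$$
\der G{d+1}\neq1\quad\mbox{and}\quad
\ell(\der Gd/\der G{d+1})\leq(1+\varepsilon)2^d.
$$

\begin{theorem}\label{main}
Let $p\geq5$ and let $G$ be a finite $p$-group. Then $\der Gd/\der G{d+1}$ is
nearly small for at most two values of $d$. If there are two such values, then
they differ by at most~$2$.
\end{theorem}

The difficulty is that two nearly small quotients might lie far apart, with
nothing known about the part of $G$ above or between them. We deduce
Theorem~\ref{main} in Section~\ref{secmain} from the following result, which
involves only one derived quotient and one normal subgroup. It is proved in
Section~\ref{seclocal}.

\begin{theorem}\label{local}
Let $p\geq5$, let $G$ be a finite $p$-group, and let $d\geq2$. Set $N=2^d$ and
$H=\der Gd$. If $U$ is a normal subgroup of $G$ with $[U,H,H',H]\neq1$, then
$$
\ell(H/H')>N+\frac N{4000}\quad\mbox{or}\quad \ell(U)>4N+\frac N{4000}.
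$$
\end{theorem}

Commutators are left-normed, and $[A,{}_kB]$ stands for $[A,B,\ldots,B]$ with
$k$ copies of $B$. The terms of the lower and upper central series are denoted
by $\gamma_i(G)$ and $\zeta_i(G)$. We often use the standard inclusions
\begin{equation}\label{incl}
\der Bd\leq\gamma_{2^d}(B)\quad\mbox{and}\quad[A,\gamma_k(B)]\leq[A,{}_kB],
\end{equation}
valid for normal subgroups $A$ and $B$; see Chapter~III of
Huppert~\cite{Huppert}. For non-zero vectors, $u\parallel v$ means that $u$ and
$v$ are proportional. A \emph{line} is a subspace of dimension~$1$, and a
\emph{plane} is a subspace of dimension~$2$.

Interest in~\eqref{hall} comes from Burnside's problem~\cite{Burnside} of
finding the least order of a $p$-group with $\der Gd\neq1$. Summing~\eqref{hall}
gives $\ell(G)\geq2^d+d$. This was raised to $2^d+2d-2$ by Mann~\cite{Mann} and,
for $p\geq5$, to $2^d+3d-6$ by Schneider~\cite{Sch07}, who also determined the
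groups of odd order with two small derived quotients~\cite{Sch06}. All these
bounds have leading term $2^d$, whereas summing the bounds in
Theorem~\ref{main} gives $(1+\varepsilon/4)2^d$. In the other direction,
Evans-Riley, Newman and Schneider~\cite{ENS} constructed examples with
$\ell(G)=2^{d+1}-2$ for $p\geq5$ and $d\geq2$. For the Lie algebra version of
the problem see Bokut~\cite{Bokut} and Burde~\cite{Burde}.

We do not determine the best constant, and our $\varepsilon$ has not been
optimised. Nor do we decide whether the two exceptions allowed by
Theorem~\ref{main} can occur. The proof divides by $2$ and by $3$, and says
nothing about these two primes.

Two of our tools are adapted from Blackburn's theory of groups of maximal
class~\cite{Blackburn}. The words of Section~\ref{secwords} are sequences of
two-step centralisers, written dually; such sequences were used systematically
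for Lie algebras by Caranti, Mattarei and Newman~\cite{CMN}. The number
$\Lambda$ in Section~\ref{seclocal} plays the part of the degree of
commutativity. The need for three independent letters in Lemma~\ref{count} is
related to Glasby's results~\cite{Glasby} on the number of generators of
unitriangular groups of maximal derived length.

In Section~\ref{secwords} we attach a word to a central series, and show that it
is far from degenerate when Hall's estimate is nearly attained.
Section~\ref{secthree} is linear algebra: three such words that are linked by an
invariant trilinear form must run through the same three letters in the same
cyclic order. In Section~\ref{seclocal} we apply this to $H$, $U$ and the dual
of $U$. Duality reverses cyclic order, and this gives the required
contradiction. Section~\ref{secmain} contains the proof of Theorem~\ref{main}
and its consequences.

\section{Central series and their words}\label{secwords}

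By a \emph{central series} in a finite $p$-group $G$ we mean a chain
$$
M_0>M_1>\cdots>M_{n+1}
$$
of normal subgroups with $[M_i,G]\leq M_{i+1}$ for $0\leq i\leq n$. Its
\emph{positions} are the integers $0,\ldots,n$. A position $i$ is \emph{thin} if
$|M_i/M_{i+1}|=p$, and we then choose $e_i\in M_i\setminus M_{i+1}$. If $i$ and
$i+1$ are thin, then the congruence
$$
[e_i,g]\equiv e_{i+1}^{m_i(g)}\bmod M_{i+2}
$$
defines an element $m_i$ of the vector space $\Hom(G,\F_p)$, which we call the
$i$-th \emph{letter}. Another choice of the $e_i$ multiplies the letters by
non-zero scalars.

A \emph{word} is a finite sequence of vectors. It is \emph{admissible} if its
terms are non-zero, no three consecutive terms lie in a line, and no seven
consecutive terms lie in a plane. A position $i$ is \emph{good} if
$i-23,\ldots,i+23$ are thin positions and the word $m_{i-23},\ldots,m_{i+22}$ is
admissible. The remaining positions are \emph{bad}.

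\begin{lemma}\label{count}
If $[M_0,{}_kG'']\not\leq M_{n+1}$ and $\ell(M_0/M_{n+1})\leq4k+\delta$, then
there are at most $100\delta$ bad positions.
\end{lemma}
\begin{proof}
Set $i_0=0$, and let $i_{t+1}$ be the largest $j\leq n+1$ such that
$[M_{i_t},G'']\leq M_j$. Then $[M_0,{}_tG'']\leq M_{i_t}$, and so $i_k\leq n$.
By~\eqref{incl} we have $i_{t+1}\geq i_t+4$ for $t<k$. Call the interval
$[i_t,i_{t+1}]$ \emph{tight} if it consists of exactly five positions, all of
them thin.

Let $[i,i+4]$ be tight. There are homomorphisms $\varphi,\psi\colon G'\to\F_p$
such that
$$
[e_i,x]\equiv e_{i+2}^{\varphi(x)}\bmod M_{i+3}\quad\mbox{and}\quad
[e_{i+2},x]\equiv e_{i+4}^{\psi(x)}\bmod M_{i+5}.
$$
The Hall--Witt identity gives, for $g,h\in G$ and $x,y\in G'$,
\begin{align*}
\varphi([g,h])&=m_i(g)m_{i+1}(h)-m_i(h)m_{i+1}(g),\\
\psi([g,h])&=m_{i+2}(g)m_{i+3}(h)-m_{i+2}(h)m_{i+3}(g),\\
[e_i,[x,y]]&\equiv e_{i+4}^{\varphi(x)\psi(y)-\varphi(y)\psi(x)}\bmod M_{i+5}.
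\end{align*}
Since $[M_i,G'']\not\leq M_{i+5}$, the maps $\varphi$ and $\psi$ are linearly
independent. Therefore $\gen{m_i,m_{i+1}}$ and $\gen{m_{i+2},m_{i+3}}$ are two
distinct planes. In a run of adjacent tight intervals, any three consecutive
letters include one of these pairs, and any seven include all four letters of
one interval. Thus a position $i$ is good provided that each step $[j,j+1]$ with
$i-23\leq j\leq i+22$ lies in a tight interval.

Let $q=n-4k$, and let $r$ be the number of positions that are not thin. As
$n+1+r\leq4k+\delta$, we have $q+r+1\leq\delta$. At most $q+2r$ of the $k$
intervals are not tight, and such an interval of length $L$ spoils at most
$(L-4)+49$ positions. The two ends spoil at most $(n-i_k)+46$ positions. The
numbers $L-4$ and $n-i_k$ add up to $q$. Hence the number of bad positions is at
most $q+49(q+2r)+46\leq100\delta$.
\end{proof}

We shall use two central series of the same normal subgroup, and need to compare
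their words.

\begin{lemma}\label{compare}
Let $U$ be normal in $G$, set $U_i=[U,{}_iG]$, and suppose that $U_n\neq1$ and
$U_{n+1}=1$. Set $U^i=U\cap\zeta_{n+1-i}(G)$. Then $(U_i)$ and $(U^i)$ are central
series from $U$ to $1$ with positions $0,\ldots,n$. If $i$ and $i+1$ are thin in
both series, then the two $i$-th letters differ by a non-zero scalar.
\end{lemma}
\begin{proof}
For $0\leq i\leq n$ we have $U_i\leq U^i$, while $U_i\not\leq U^{i+1}$ because
$[U_i,{}_{n-i}G]\neq1$. So both series decrease strictly. If $i$ is thin in both,
then an element of $U_i\setminus U_{i+1}$ lies in $U^i\setminus U^{i+1}$ and can
serve as $e_i$ for both series. With this choice the letters are equal.
\end{proof}

Finally, let $B$ be a finite set of integers. Call an integer $i\geq0$
\emph{safe for $B$} if, for every $h\geq0$, fewer than half of the integers in
$[i,i+h]$ belong to $B$. In particular, a safe integer is not in $B$. The next
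lemma is the familiar one-sided maximal inequality.

\begin{lemma}\label{safe}
At most $2|B|$ non-negative integers are not safe for $B$.
\end{lemma}
\begin{proof}
Take the least integer that is not safe, and an interval starting there of which
at least half lies in $B$. Repeat this to the right of that interval, and so on.
The resulting disjoint intervals cover all the integers in question and have at
most $2|B|$ elements altogether.
\end{proof}

\section{Two lemmas on admissible words}\label{secthree}

Throughout this section vector spaces are over a field of characteristic other
than $2$ and $3$.

\begin{lemma}\label{ap}
Let $u_1,\ldots,u_7$ be an admissible word, and let $\xi_1,\ldots,\xi_7$ be
elements of another vector space. If the tensors $T_i=u_i\otimes\xi_i$ form an
arithmetic progression, then its common difference is zero.
\end{lemma}
\begin{proof}
Suppose that the difference $D$ is non-zero. If $T_j=0$ for some $j$, then
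$T_i=(i-j)D$, and so the $u_i$ with $0<|i-j|\leq3$ are proportional. Three of them
are consecutive, which is impossible. Hence all the $\xi_i$ are non-zero.

If the $\xi_i$ are all proportional, then non-zero multiples of $u_1,\ldots,u_7$
form an arithmetic progression, and so they lie in a plane. Thus some $\xi_i$ and
$\xi_{i+1}$ are independent. One of $2T_{i+1}-T_i$ and $2T_i-T_{i+1}$ is a term of
the progression, and so has rank~$1$. This forces $u_i\parallel u_{i+1}$. As every
$T_j$ is a linear combination of $T_i$ and $T_{i+1}$, all the $u_j$ are
proportional, again a contradiction.
\end{proof}

If three consecutive terms $u_{a-1},u_a,u_{a+1}$ of a word are linearly
independent, then the \emph{type} of the word at $a$ is the triple of lines
$(\gen{u_{a-1}},\gen{u_a},\gen{u_{a+1}})$, taken up to cyclic permutation.
Reversing the triple changes the type.

\begin{lemma}\label{three}
Let $(u_a)$, $(v_b)$, $(w_c)$ be admissible words in the same vector space, indexed
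by the integers from $-15$ to $15$. Let scalars $\lambda(a,b,c)$ be given for the
triples of such indices with sum $0$. Suppose that
\begin{equation}\label{rel}
\lambda(a+1,b,c)u_a+\lambda(a,b+1,c)v_b+\lambda(a,b,c+1)w_c=0
\end{equation}
whenever $a+b+c=-1$ and all the terms are defined. If $\lambda(0,0,0)\neq0$, then
the types of the three words at $0$ are defined and equal.
\end{lemma}
\begin{proof}
The hypotheses are symmetric in the three words, and every statement below will
also be used with the words permuted. A \emph{point} is a triple $P=(a,b,c)$ with
$\lambda(P)\neq0$. Set $E(P)=\gen{u_a,v_b,w_c}$, and call $\dim E(P)$ the
\emph{rank} of $P$. For $i\neq j$ let $P_{ij}$ be the triple obtained from $P$ by
lowering the $i$-th coordinate by $1$ and raising the $j$-th by $1$. Those $P_{ij}$
that are points are the \emph{neighbours} of $P$. Relation~\eqref{rel} at
$(a-1,b,c)$ shows the following:
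\begin{enumerate}
\item[($*$)] $u_{a-1}\in\gen{v_b,w_c}$; at least one of $P_{12}$ and $P_{13}$ is a
point; and $P_{12}$ is a point unless $u_{a-1}\parallel w_c$.
\end{enumerate}

\medskip\noindent
\emph{Step 1. A point of rank $3$ can be reached from $(0,0,0)$ in at most six moves
between neighbours.} Suppose not.

Let $P=(a+1,b,c)$ and $Q=(a,b+1,c)$ be neighbouring points of rank~$2$, within five
moves of the origin. We claim that $E(P)=E(Q)$. By~($*$) both planes contain $u_a$,
$v_b$, $w_c$ and $w_{c-1}$. If the planes are distinct, then these four vectors are
proportional, and
$$
E(P)=\gen{u_{a+1},w_{c-1}},\qquad E(Q)=\gen{v_{b+1},w_{c-1}}.
$$
Applying~($*$) to the third coordinate of $Q$, we find that $(a+1,b+1,c-1)$ is a
point. It has rank~$3$, and this contradiction proves the claim.

Next let $P=(a,b,c)$ have rank~$1$. The line $E(P)$ contains $u_{a-1}$ and $u_a$, so
by admissibility it contains neither $u_{a-2}$ nor $u_{a+1}$. Hence
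$\Pi_1^-=E(P)+\gen{u_{a-2}}$ and $\Pi_1^+=E(P)+\gen{u_{a+1}}$ are planes. Define
$\Pi_2^\pm$ and $\Pi_3^\pm$ similarly. If $P_{ij}$ is a point, then~($*$) gives
$E(P_{ij})=\Pi_j^+=\Pi_i^-$. Moreover, if $P_{12}$ is a point, then so is $P_{32}$, by
($*$) at $P_{12}$ and the fact that $w_{c-1}\not\parallel v_{b+1}$. Consequently, if
$P_{ij}$ and $P_{kl}$ are points with $j\neq l$, and $m$ is the index different from
$j$ and $l$, then $P_{mj}$ and $P_{ml}$ are points, and $\Pi_j^+=\Pi_m^-=\Pi_l^+$. Thus
all neighbours of $P$ have rank~$2$ and determine the same plane, which contains
$E(P)$.

By~($*$) we can make five moves from the origin, each lowering the first coordinate.
The last two paragraphs show that the spaces $E(P)$ along this path lie in one plane.
This plane contains $u_{-6},\ldots,u_0$, contrary to admissibility.

\medskip

Now consider a point $P$ of rank~$3$ whose coordinates have absolute value at
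most~$10$. Shift the indices so that $P=(0,0,0)$, scale $\lambda$ so that
$\lambda(P)=1$, and write $u,v,w$ for the independent vectors $u_0,v_0,w_0$. Set
$$
\alpha_{ij}=\lambda(P_{ij}),\quad \beta_{ij}=\lambda(2P_{ij}),\quad
\mu_1=\lambda(2,-1,-1),\quad \nu_1=\lambda(-2,1,1),
$$
and define $\mu_2,\mu_3,\nu_2,\nu_3$ by symmetry. Relation~\eqref{rel} at $(-1,0,0)$,
$(1,-1,-1)$ and $(-2,1,0)$ gives, in turn,
\begin{align}
-u_{-1}&=\alpha_{12}v+\alpha_{13}w,\label{ea}\\
\mu_1u_1&=-\alpha_{31}v_{-1}-\alpha_{21}w_{-1}
=2\alpha_{21}\alpha_{31}u+\alpha_{21}\alpha_{32}v+\alpha_{31}\alpha_{23}w,\label{eb}\\
-\alpha_{12}u_{-2}&=\beta_{12}v_1+\nu_1w.\label{ec}
\end{align}
By~\eqref{ea}, for each $i$ at least one $\alpha_{ij}$ is non-zero.

\medskip\noindent
\emph{Step 2. The scalars $\alpha_{ij}$ and $\alpha_{ji}$ are not both zero.}
Suppose that $\alpha_{23}=\alpha_{32}=0$. Then $\alpha_{21}\alpha_{31}\neq0$,
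$w_{-1}=-\alpha_{31}u$, and $\mu_1u_1=2\alpha_{21}\alpha_{31}u$. In particular,
$\mu_1\neq0$ and $u_1\parallel u$. By~\eqref{ec} we have
$-\alpha_{21}v_{-2}=\beta_{21}u_1+\nu_2w$, and so $\beta_{21}$ and $\nu_2$ are not both
zero. Relation~\eqref{rel} at $(2,-2,-1)$ now reads
$$
\lambda(3,-2,-1)u_2=-\mu_1v_{-2}-\beta_{21}w_{-1}
=3\beta_{21}\alpha_{31}u+\frac{\mu_1\nu_2}{\alpha_{21}}w.
$$
The right-hand side is non-zero, and hence $u_2\in\gen{u,w}$. By symmetry
$u_2\in\gen{u,v}$. Thus $u_0$, $u_1$, $u_2$ are proportional, a contradiction.

\medskip\noindent
\emph{Step 3. If $\alpha_{31}\alpha_{32}\neq0$, then $\mu_1\neq0$ and}
\begin{equation}\label{cycle}
\alpha_{12}\alpha_{23}\alpha_{31}=\alpha_{21}\alpha_{13}\alpha_{32}.
\end{equation}
As $\alpha_{21}$ or $\alpha_{23}$ is non-zero, \eqref{eb} shows that $\mu_1\neq0$.
Likewise $\mu_2\neq0$. Put
$$
\sigma=\frac{\beta_{31}}{\alpha_{31}\mu_1},\qquad
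\sigma'=\frac{\beta_{32}}{\alpha_{32}\mu_2},\qquad
\nu=\frac{\nu_3}{\alpha_{31}\alpha_{32}}.
$$
From~\eqref{eb} and~\eqref{ec} we obtain two expressions for $w_{-2}$:
\begin{align*}
-w_{-2}&=\sigma(2\alpha_{21}\alpha_{31}u+\alpha_{21}\alpha_{32}v
+\alpha_{31}\alpha_{23}w)+\nu\alpha_{32}v\\
&=\sigma'(\alpha_{12}\alpha_{31}u+2\alpha_{12}\alpha_{32}v
+\alpha_{32}\alpha_{13}w)+\nu\alpha_{31}u.
\end{align*}
Comparing coefficients, we find
$$
2\sigma\alpha_{21}=\sigma'\alpha_{12}+\nu,\qquad
\sigma\alpha_{21}+\nu=2\sigma'\alpha_{12},\qquad
\sigma\alpha_{31}\alpha_{23}=\sigma'\alpha_{32}\alpha_{13}.
$$
Adding the first two equations and dividing by $3$ gives
$\sigma\alpha_{21}=\sigma'\alpha_{12}$. If $\sigma=\sigma'=0$, then $\nu=0$ and
$w_{-2}=0$, which is not so. Therefore this equation and the third have a non-zero
common solution $(\sigma,\sigma')$, and~\eqref{cycle} follows.

\medskip\noindent
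\emph{Step 4. If $P$ is within six moves of the original origin, then for each $i$
exactly one $\alpha_{ij}$ is non-zero.} Suppose, say, that
$\alpha_{31}\alpha_{32}\neq0$. If $\alpha_{21}=0$, then $\alpha_{23}\neq0$, and
\eqref{cycle} gives $\alpha_{12}=0$, contrary to Step~2. Thus $\alpha_{21}\neq0$.
By~\eqref{ea} and~\eqref{cycle}, the vector
$\alpha_{21}\alpha_{32}v+\alpha_{31}\alpha_{23}w$ is a multiple of $u_{-1}$, and so
\eqref{eb} gives
$$
u_1\in\gen{u_{-1},u_0}.
$$
The triple $P'=(1,-1,0)$ is a point, and $E(P')=\gen{u_1,v_{-1},w}$. This space
contains $u$, because $-v_{-1}=\alpha_{21}u+\alpha_{23}w$, and then it contains $v$
by~\eqref{eb}. So $P'$ has rank~$3$. Furthermore, $\lambda(P'_{31})=\mu_1$ and
$\lambda(P'_{32})=\alpha_{31}$ are non-zero. Hence the argument can be repeated at
$P'$, and successively at $(k,-k,0)$ for $k\leq4$. We conclude that
$u_{-1},\ldots,u_5$ lie in a plane, a contradiction.

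\medskip

Let $P$ be a point of rank~$3$ within six moves of the origin. By Steps~2 and~4, after
interchanging two of the words if necessary, the non-zero $\alpha_{ij}$ are precisely
$\alpha_{12}$, $\alpha_{23}$ and $\alpha_{31}$. Then~\eqref{ea} and~\eqref{eb} show that,
up to non-zero scalar factors,
\begin{align*}
(u_{-1},u_0,u_1)&=(v,u,w),\\
(v_{-1},v_0,v_1)&=(w,v,u),\\
(w_{-1},w_0,w_1)&=(u,w,v).
\end{align*}
So the three words have the same type at $P$, and the neighbours $P_{12}$, $P_{23}$,
$P_{31}$ of $P$ all have rank~$3$. Going back along the path found in Step~1, we see
that the origin has rank~$3$, and the lemma follows.
\end{proof}

The configuration in Lemma~\ref{three} does occur, and so a further argument will be
needed to exclude it.

\begin{example}
Let $f_0,f_1,f_2$ be independent vectors, and set $u_a=v_a=w_a=f_{a\bmod3}$. Let
$\lambda(a,b,c)$ be the determinant of $(u_a,v_b,w_c)$ with respect to $f_0,f_1,f_2$.
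If $a+b+c=-1$, then exactly two of $a,b,c$ are congruent modulo~$3$. The two
corresponding terms of~\eqref{rel} cancel, and the third is zero.
\end{example}

\section{Proof of Theorem~\ref{local}}\label{seclocal}

Suppose that both inequalities in Theorem~\ref{local} fail, and set $\delta=N/2000$.
Write
$$
H_a=[H,{}_aG],\qquad U_b=[U,{}_bG],\qquad Z_c=U\cap\zeta_c(G),
$$
and let $n$ be maximal with $U_n\neq1$. By~\eqref{incl}, for every normal subgroup $A$
we have $[A,H]\leq[A,{}_{N/4}G'']\leq[A,{}_NG]$. Hence $H'\leq H_N$ and
$[U,{}_NG'']\neq1$, and
$$
4N\leq n<\ell(U)\leq4N+\delta/2.
$$
In particular, $\delta\geq2$.

Choose a normal subgroup $M$ of $G$ with index $p$ in $H'$. Then
$\ell(H/M)\leq N+\delta$ and $[H,{}_{N/4}G'']\not\leq M$. Let $B_1$ be the set of bad
positions of the central series $(H_aM)$. Its terms coincide with the $H_a$ for
$a\leq N$, and we shall only use its letters at positions below $N/2$. Let $B_2$ be the
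set of bad positions of $(U_b)$. Let $B_3$ be the set of those $c$ for which $n-c$ is a
bad position of the series $(U^i)$ in Lemma~\ref{compare}; the factor of that series at
$n-c$ is $Z_{c+1}/Z_c$. By Lemma~\ref{count},
\begin{equation}\label{few}
|B_1|,\ |B_2|,\ |B_3|\leq100\delta.
\end{equation}

Our first task is to extract a trilinear form from the commutator map. Let
$\mathcal P$ be the set of triples $(a,b,c)$ of non-negative integers for which
$[H_a,U_b]\not\leq Z_c$. Since $[H_a,U_b]\leq U_{N+a+b}$, each of them satisfies
$a+b+c\leq n-N$. The condition $[U,H,H',H]\neq1$ implies that $(N,N,N)\in\mathcal P$. For
$0\leq t\leq N$ define
$$
\Lambda(t)=\max\{a+b+c\mid(a,b,c)\in\mathcal P\mbox{ and }a,b,c\geq t\}.
$$
This function is non-increasing, and $3N\leq\Lambda(t)<3N+\delta$. So
$\Lambda(s-23)\neq\Lambda(s)$ for at most $23\delta$ values of $s$. By Lemma~\ref{safe}
and~\eqref{few}, at most $600\delta$ values fail to be safe for one of the $B_i$. We may
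therefore fix an integer $s$, safe for each of $B_1$, $B_2$ and $B_3$, such that
$$
23\leq s\leq650\delta\quad\mbox{and}\quad\Lambda(s-23)=\Lambda(s).
$$
Denote this common value by $\Lambda$. From now on, all triples have coordinates at
least $s-23$.

Consider the abelian groups
$$
X_a=H_a/H_{a+1},\quad Y_b=U_b/U_{b+1},\quad
W_c=\Hom(Z_{c+1}/Z_c,\mathbb Q/\mathbb Z).
$$
Commutation with $g\in G$ induces homomorphisms $X_a\to X_{a+1}$ and $Y_b\to Y_{b+1}$,
written $x\mapsto xg$ and $y\mapsto yg$. It also induces a homomorphism $W_c\to W_{c+1}$ by
the rule $(\phi g)(z)=-\phi([z,g])$. In each of the three families the images of one
term, as $g$ varies, generate the next term. For the $W_c$ this holds because an element
of $Z_{c+2}$ that is killed by all the $\phi g$ lies in $Z_{c+1}$.

If $a+b+c=\Lambda$, then the maximality of $\Lambda$ gives
$$
[H_a,U_b]\leq Z_{c+1}\quad\mbox{and}\quad[H_{a+1},U_b][H_a,U_{b+1}]\leq Z_c.
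$$
Hence $\tau(x,y,\phi)=\phi([x,y])$ defines a trilinear map
$X_a\times Y_b\times W_c\to\mathbb Q/\mathbb Z$, which is non-zero precisely when
$(a,b,c)\in\mathcal P$. We claim that
\begin{equation}\label{inv}
\tau(xg,y,\phi)+\tau(x,yg,\phi)+\tau(x,y,\phi g)=0
\end{equation}
on $X_a\times Y_b\times W_c$ when $a+b+c=\Lambda-1$. Take $x\in H_a$ and $y\in U_b$, and
put $x'=[x,g]$ and $y'=[y,g]$. Modulo $Z_c$, the element $[x',y']$ is trivial, $[x',y]$ and
$[x,y']$ are central, and $[x,y]\in Z_{c+2}$ commutes with $G'$. Therefore
$$
[x,y]^g=[xx',yy']\equiv[x,y][x',y][x,y']\bmod Z_c,
$$
which proves~\eqref{inv}.

Let $S$ be the set of those $(a,b,c)\in\mathcal P$ with $a+b+c=\Lambda$ and $a,b,c\geq s$.
It is non-empty by the choice of $s$. Since the images of $X_{a-1}$ generate $X_a$,
equation~\eqref{inv} gives the following rule, which holds likewise for the other two
coordinates:
\begin{enumerate}
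\item[($\dagger$)] if $(a,b,c)\in S$ and $a>s$, then $(a-1,b+1,c)\in S$ or
$(a-1,b,c+1)\in S$.
\end{enumerate}

When $X_a$, $Y_b$ or $W_c$ has order $p$, choose a generator $x_a$, $y_b$ or $\phi_c$.
Between consecutive groups of order $p$ define letters by
$$
x_ag=u_a(g)x_{a+1},\qquad y_bg=v_b(g)y_{b+1},\qquad \phi_cg=w_c(g)\phi_{c+1}.
$$
Thus $u_a$ and $v_b$ are letters of the series $(H_a)$ and $(U_b)$, while $w_c$ is a
non-zero multiple of the letter of $(U^i)$ with index $n-1-c$. If an argument of $\tau$
has order $p$, then the value of $\tau$ lies in $\frac1p\mathbb Z/\mathbb Z$, which we
identify with $\F_p$.

To use Lemma~\ref{three} we have to know that $S$ is not concentrated at bad positions.

\begin{lemma}\label{sweep}
Let $b\geq s$ be safe for $B_2$, and suppose that some element of $S$ has second
coordinate at least $b$. Then there are $c$ and $h$, with $0\leq h\leq6$, such that
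$(s,b+h,c)$ and $(s+h,b,c)$ belong to $S$. The same is true with the second and third
coordinates interchanged and $B_3$ in place of $B_2$.
\end{lemma}
\begin{proof}
Among the elements of $S$ with second coordinate at least $b$, let $c$ be the largest
third coordinate. Set $h=\Lambda-s-b-c$ and $Q_j=(s+j,b+h-j,c)$ for $0\leq j\leq h$. One of
the $Q_j$ lies in $S$. By the maximality of $c$ and rule~($\dagger$), applied to the first
two coordinates, all of them do. It remains to prove that $h\leq6$.

Suppose that $h\geq7$. There is some $j\leq\min(h,200\delta)$ such that $s+j\notin B_1$ and
$b+h-j\notin B_2$. This follows from the safety of $s$ and $b$ if $h\leq200\delta$, and
from~\eqref{few} otherwise. Note that $s+j+24<N/2$. Choose eight consecutive triples among
$Q_0,\ldots,Q_h$ that include $Q_j$, and write them as $(a_0+i,b_0-i,c)$ with
$0\leq i\leq7$. The groups $X_{a_0+i}$ and $Y_{b_0-i}$ have order $p$, and
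$u_{a_0},\ldots,u_{a_0+6}$ is admissible. Define
\begin{align*}
\omega_i&=\tau(x_{a_0+i},y_{b_0-i},\,\cdot\,)\in\Hom(W_c,\F_p)&&(0\leq i\leq7),\\
\xi_i&=\tau(x_{a_0+i},y_{b_0-i+1},\,\cdot\,)\in\Hom(W_{c-1},\F_p)&&(1\leq i\leq7).
\end{align*}
The $\omega_i$ are non-zero. Apply~\eqref{inv} at $(a_0+i-1,b_0-i,c)$ for $1\leq i\leq7$.
The last term vanishes by the maximality of $c$, and we obtain
$$
u_{a_0+i-1}\otimes\omega_i+v_{b_0-i}\otimes\omega_{i-1}=0.
$$
Thus the $\omega_i$ are proportional, and after rescaling the $x_{a_0+i}$ they are all equal
to some $\omega\neq0$. Then $v_{b_0-i}=-u_{a_0+i-1}$. Set $T_i=u_{a_0+i-1}\otimes\xi_i$. For
$1\leq i\leq6$, equation~\eqref{inv} at $(a_0+i,b_0-i,c-1)$ says that
$$
(T_{i+1}-T_i)(g,\phi)=-\omega(\phi g)\quad\mbox{for all $g\in G$ and $\phi\in W_{c-1}$.}
$$
The right-hand side does not depend on $i$. It is not identically zero, since the elements
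$\phi g$ generate $W_c$. This contradicts Lemma~\ref{ap}. Everything we used is symmetric
in the families $(Y_b)$ and $(W_c)$, so the last assertion holds as well.
\end{proof}

Applying Lemma~\ref{sweep} with $b=s$, we find an element of $S$ with third coordinate at
least $\Lambda-2s-6$. By symmetry, there is one with second coordinate at least
$\Lambda-2s-6$. So both halves of the lemma apply to all the safe integers in the interval
$$
I=[s,\ \Lambda-2s-6].
$$

Let $b\in I$ be safe for $B_2$, and suppose that $\Lambda-s-b\notin B_3$. The triples
$(s,b+h,c)$ and $(s+h,b,c)$ given by Lemma~\ref{sweep} differ from $(s,b,\Lambda-s-b)$ by at
most $6$ in each coordinate. Hence, within distance $15$ of either triple, the three words
are defined and admissible, and the scalars $\tau(x_i,y_j,\phi_k)$ satisfy~\eqref{rel}
by~\eqref{inv}. We apply Lemma~\ref{three} at both triples. As they have the same third
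coordinate, it follows that
\begin{enumerate}
\item[(i)] if $b\in I$ is safe for $B_2$ and $\Lambda-s-b\notin B_3$, then the type of
$(v_j)$ at $b$ is the type of $(u_i)$ at $s$.
\end{enumerate}
In the same way,
\begin{enumerate}
\item[(ii)] if $c\in I$ is safe for $B_3$ and $\Lambda-s-c\notin B_2$, then the type of
$(w_k)$ at $c$ is the type of $(u_i)$ at $s$.
\end{enumerate}

Now let $|b-2N|\leq N/4$ and $c=n-1-b$. Both $b$ and $c$ lie in $I$, since they are at least
$7N/4-1\geq s$, and at most
$$
9N/4+\delta\leq3N-1306\delta\leq\Lambda-2s-6.
$$
There are more than $1000\delta$ such values of $b$, and the remaining conditions in~(i)
and~(ii) exclude at most $600\delta$ of them. So we may choose $b$ for which the type of
$(v_j)$ at $b$ equals the type of $(w_k)$ at $c$. On the other hand, Lemma~\ref{compare}
gives
$$
w_{c-1}\parallel v_{b+1},\qquad w_c\parallel v_b,\qquad w_{c+1}\parallel v_{b-1}.
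$$
Thus the two types consist of the same three lines in opposite cyclic orders. This
contradiction proves Theorem~\ref{local}.

\section{Proof of Theorem~\ref{main} and some consequences}\label{secmain}

Suppose that Theorem~\ref{main} fails for $G$. Then there is some $d$ for which
$\der Gd/\der G{d+1}$ is nearly small and one of the following holds:
\begin{enumerate}
\item[(a)] the next two derived quotients are also nearly small;
\item[(b)] $\der Ge/\der G{e+1}$ is nearly small for some $e\geq d+3$.
\end{enumerate}
Set $N=2^d$ and $H=\der Gd$. By~\eqref{hall} we have $\varepsilon N\geq1$, and in particular
$d\geq2$. Passing to a quotient of $G$ does not increase $\ell(H/H')$. We show that some
quotient has a normal subgroup $U$ with
\begin{equation}\label{goal}
[U,H,H',H,H,H,H]\neq1\quad\mbox{and}\quad\ell(U)\leq7N+9\varepsilon N.
\end{equation}

In case~(a), factor out a normal subgroup of $G$ with index $p$ in $H'''$, and take $U=H$.
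Then $\ell(U)\leq7(1+\varepsilon)N+1$, and the commutator in~\eqref{goal} is $[H'',{}_4H]$,
which contains $H'''$.

In case~(b), let $V=\der Ge$ and $k=2^{e-d-3}$. Choose a normal subgroup $M$ of $G$ with
index $p$ in $V'$, and set $V_i=[V,{}_iH''']M$. Since $V\leq\gamma_k(H''')$, we have
$V_k\geq V'>M$. As $\ell(V/V')\leq8(1+\varepsilon)Nk$, there is some $i<k$ with
$\ell(V_i/V_{i+1})\leq8(1+\varepsilon)N$. Factor out a normal subgroup of $G$ that contains
$M$ and has index $p$ in $V_{i+1}$, and let $A$ be the image of $V_i$. Then
$$
[A,H''']\neq1\quad\mbox{and}\quad\ell(A)\leq8N+9\varepsilon N.
$$
By~\eqref{incl} we obtain $[A,H',H',H',H']\neq1$, and hence
$[A,H,H,H',H,H,H,H]\neq1$. The subgroup $U=[A,{}_NG]$ contains $[A,H]$. It is therefore
non-trivial, so that $\ell(U)\leq\ell(A)-N$, and it satisfies~\eqref{goal}.

In either case, \eqref{goal} implies that $[U,H,H',H]\not\leq\zeta_{3N}(G)$. In particular
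$U\not\leq\zeta_{3N}(G)$, and so $\ell(U\cap\zeta_{3N}(G))\geq3N$. After factoring out
$U\cap\zeta_{3N}(G)$ we still have $[U,H,H',H]\neq1$, while
$$
\ell(H/H')\leq N+\varepsilon N\quad\mbox{and}\quad\ell(U)\leq4N+9\varepsilon N.
$$
As $9\varepsilon<1/4000$, this contradicts Theorem~\ref{local}, and Theorem~\ref{main} is
proved.

\begin{corollary}
Let $p\geq5$ and let $G$ be a finite $p$-group.
\begin{enumerate}
\item[(i)] If $\der G{d+3}\neq1$, then $\ell(\der Gd/\der G{d+3})>(7+\varepsilon)2^d$.
\item[(ii)] If $d\geq2$ and $\der Gd\neq1$, then $\ell(G)\geq(1+\varepsilon/4)2^d$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) One of the three derived quotients involved is not nearly small, and~\eqref{hall}
applies to the other two.

(ii) Add $\ell(\der Gd)\geq1$ to the bounds for the first $d$ derived quotients. If none of
them is nearly small, then $\ell(G)\geq2^d+\varepsilon(2^d-1)$. Otherwise, using~\eqref{hall}
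for the at most two exceptions, we obtain $\ell(G)\geq2^d+1+\varepsilon(2^{d-2}-1)$.
\end{proof}

The argument also applies to Lie algebras, with no assumption that they are graded.

\begin{theorem}
Let $L$ be a finite-dimensional nilpotent Lie algebra over a field of characteristic other
than $2$ and $3$. Then there are at most two values of $d$ for which $\der L{d+1}\neq0$ and
$\dim\der Ld/\der L{d+1}\leq(1+\varepsilon)2^d$.
\end{theorem}
\begin{proof}
Section~\ref{secthree} is already written over such a field. In the other sections replace
normal subgroups by ideals, $\ell$ by dimension, and groups of homomorphisms into $\F_p$ or
$\mathbb Q/\mathbb Z$ by linear duals. The inclusions~\eqref{incl}, the formulae in the proof
of Lemma~\ref{count}, and equation~\eqref{inv} follow from the Jacobi identity. To
see~\eqref{hall}, let $H=\der Ld$ be non-abelian. Then $H'\leq[H,{}_{2^d}L]$, and either
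$\dim H/[H,L]\geq2$, or $H'=[H,[H,L]]\leq[H,{}_{2^d+1}L]$. In both cases
$\dim H/H'\geq2^d+1$. The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blackburn}
N.~Blackburn. On a special class of $p$-groups. \emph{Acta Math.}, 100:45--92, 1958.

\bibitem{Bokut}
L.~A.~Bokut. On nilpotent Lie algebras. \emph{Algebra i Logika}, 10:135--168, 1971.

\bibitem{Burde}
D.~Burde. Derived length and nildecomposable Lie algebras. arXiv:1212.3113.

\bibitem{Burnside}
W.~Burnside. On some properties of groups whose orders are powers of primes.
\emph{Proc. London Math. Soc.} (2), 11:225--245, 1913.

\bibitem{CMN}
A.~Caranti, S.~Mattarei, and M.~F.~Newman. Graded Lie algebras of maximal class.
\emph{Trans. Amer. Math. Soc.}, 349:4021--4051, 1997.

\bibitem{ENS}
S.~Evans-Riley, M.~F.~Newman, and C.~Schneider. On the soluble length of groups with
prime-power order. \emph{Bull. Austral. Math. Soc.}, 59:343--346, 1999.

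\bibitem{Glasby}
S.~P.~Glasby. Subgroups of the upper-triangular matrix group with maximal derived length
and a minimal number of generators. arXiv:1410.5052.

\bibitem{Hall}
P.~Hall. A contribution to the theory of groups of prime-power order.
\emph{Proc. London Math. Soc.} (2), 36:29--95, 1934.

\bibitem{Huppert}
B.~Huppert. \emph{Endliche Gruppen I}. Springer, Berlin, 1967.

\bibitem{Mann}
A.~Mann. The derived length of $p$-groups. \emph{J. Algebra}, 224:263--267, 2000.

\bibitem{Sch03}
C.~Schneider. Groups of prime-power order with a small second derived quotient.
\emph{J. Algebra}, 266:539--551, 2003.

\bibitem{Sch06}
C.~Schneider. Small derived quotients in finite $p$-groups. arXiv:math/0510223.

\bibitem{Sch07}
C.~Schneider. The derived series of a finite $p$-group. arXiv:math/0510220.

\end{thebibliography}

\end{document}
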